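\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathscr{S}}
\newcommand{\Lop}{\mathscr{L}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Internal wave stability without a priori bounds]{Orbital stability of internal waves without a priori bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider solitary capillary-gravity waves on the interface between two ideal fluids in a channel. Chen and Walsh proved that the small waves with strong surface tension are orbitally stable among irrotational solutions that remain graphs and remain bounded in a high Sobolev norm. We remove these conditions. The perturbed interface may be any rectifiable simple curve, the flow may have integrable vorticity, and the distance to the orbit of the wave is bounded linearly by its initial value and the square root of the total vorticity, for as long as the solution exists. We also prove the same stability for the primary waves with near-critical surface tension, where the question had been reduced to an open problem for the Kawahara equation. To do so we verify the slope condition along the whole branch of monotone Kawahara solitary waves. Water waves beneath vacuum are included as a special case.
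\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When surface tension is strong, the interface between two layers of ideal fluid carries small solitary waves, and one expects them to be stable. To our knowledge, every nonlinear stability theorem for solitary waves of the full equations, with one fluid or two, assumes that the perturbed surface stays a graph and stays bounded in a norm stronger than the energy. This is so in the work of Mielke \cite{Mi}, in the variational theory of Buffoni \cite{Bu} and its extensions \cite{GW,BW}, and in the results \cite{CW,Si,SWZ} based on the framework of Varholm, Wahl\'en, and Walsh \cite{VWW}. The conservation laws give no such bound. In this paper we show that, for the solitary waves of \cite{Mi,CW}, none is needed.

The fluids fill the channel $D:=\R\times(-d_-,d_+)$. A curve $\Sf(t)$ separates the upper layer $\Omega_+(t)$ from the lower layer $\Omega_-(t)$, and the density $\rho$ takes constant values $0\le\rho_+<\rho_-$ in them. The velocity $u$ and dynamic pressure $q$ satisfy
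\begin{equation}\label{euler}
\left\{\begin{aligned}
\rho(\partial_tu+u\cdot\nabla u)+\nabla q=0,\quad \nabla\cdot u&=0&&\text{in }\Omega_\pm(t),\\
u_2&=0&&\text{on }y=\pm d_\pm,\\
q_--q_+&=\tilde g y-\sigma\varkappa&&\text{on }\Sf(t),
\end{aligned}\right.
\end{equation}
and $\Sf(t)$ moves with the normal velocity of each fluid. Here $\tilde g:=g(\rho_--\rho_+)$, $\sigma>0$ is the coefficient of surface tension, and $\varkappa$ is the curvature. If $\rho_+=0$, all terms belonging to the upper layer are dropped. We parameterize $\Sf$ by arclength, $X(s)=(x(s),y(s))$, and do not assume that it is a graph. Dots denote derivatives in $s$ and primes derivatives in $x$. We write $\jb{p}:=\sqrt{1+p^2}$, while $\jb{\cdot,\cdot}$ and $\|\cdot\|$ are the $L^2$ inner product and norm.

\subsection{Statement of results}

Consider an irrotational solitary wave with speed $c$ and profile $\eta_*\in H^3(\R)$. Let $\mathbf t:=(1,\eta_*')/\jb{\eta_*'}$ be its unit tangent. Let $u_{*\pm}$ be its velocity fields in the two layers, each continued across the interface as a constant on vertical lines. For a state $U=(\Sf,u)$, put
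\[
\Dd^2:=\int_\R\Big(|\dot X-\mathbf t(x)|^2+|y-\eta_*(x)|^2\Big)\dd s,\qquad
\|u-u_*\|_\rho^2:=\sum_\pm\rho_\pm\int_{\Omega_\pm}|u-u_{*\pm}|^2 .
\]
We define $\dist(U)^2$ as the infimum of $\Dd^2+\|u-u_*\|_\rho^2$ over the horizontal translates of $U$. We also set $\Lambda(U):=\int\rho|\omega|$, where $\omega$ is the vorticity inside the layers. The wave is called \emph{stable} if there is $C>0$ such that every solution on an interval $[0,t_0)$, $t_0\le\infty$, satisfies
\begin{equation}\label{stable}
\sup_{0\le t<t_0}\dist(U(t))\le C\Big(\dist(U(0))+\Lambda(U(0))^{1/2}\Big),
\end{equation}
provided the right-hand side is less than $1/C$. The constant depends only on the wave. The word ``solution'' is meant in the very wide sense of Section~\ref{sec:EP}, which includes classical solutions and also weak ones that respect the conservation laws.

As in \cite{CW}, the waves are described by the parameters
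\[
\beta:=\frac{\sigma}{d_+\rho_-c^2},\quad \lambda:=\frac{\tilde g d_+}{\rho_-c^2},\quad \varrho:=\frac{\rho_+}{\rho_-},\quad h:=\frac{d_-}{d_+},\qquad \beta_0:=\frac{\varrho+h}{3},\quad\lambda_0:=\varrho+\frac1h .
\]
For $\beta>\beta_0$ and $\lambda>\lambda_0$, let
\[
\varepsilon:=\lambda-\lambda_0,\quad \kappa:=\varrho-\frac1{h^2},\quad \nu:=\varrho+\frac1{h^3},\quad\gamma:=\frac{\varrho+h^3}{45},\quad
k^2:=\frac{\varepsilon}{\beta-\beta_0},\quad\mu:=\frac{\gamma\varepsilon}{(\beta-\beta_0)^2}.
\]
Throughout, we fix $M>1$ and assume $1/M\le h\le M$ and $\beta_0<\beta\le M$. Profiles are given in units of $d_+$.

\begin{theorem}[Strong surface tension]\label{thmA}
Suppose $\beta\ge\beta_0+1/M$. Let $\alpha$ be a root of $\nu\alpha^2+\kappa\alpha=\varepsilon$ with $\alpha^2\le M\varepsilon$, and put
\begin{equation}\label{gardner}
b:=\frac{\nu\alpha^2}{\varepsilon},\qquad Z(x):=\frac{2}{1-b+(1+b)\cosh x}.
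\end{equation}
There is $\varepsilon_0=\varepsilon_0(M)>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$.
\begin{enumerate}[label=\rm(\alph*)]
\item There is an even solitary wave $\eta_*=\alpha\tilde\eta(k\,\cdot)$, where $\|\tilde\eta-Z\|_{H^1}\to0$ as $\varepsilon\to0$ uniformly in the other parameters.
\item This wave is stable in the sense of \eqref{stable}. So is every solitary wave $\alpha\tilde\eta(k\,\cdot)$ with $\|\tilde\eta-Z\|_{H^3}<\varepsilon_0$.
\end{enumerate}
\end{theorem}

For fixed $\kappa\neq0$ we have $b\to0$, and these are the KdV-type waves of Kirrmann \cite{Ki} and Nilsson \cite{Ni}. For $\kappa=O(\varepsilon^{1/2})$ the two roots give their Gardner-type waves of elevation and depression; see \cite[Section~2.5]{CW} for the asymptotics. The theorem thus covers all the waves in the main result of Chen and Walsh \cite[Theorem~1.1]{CW}. That result is qualitative, concerns irrotational graphs, and assumes that $\eta$ stays bounded in $H^{3+}$ and the potentials in $\dot H^{5/2+}$.

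\begin{remark}
On graphs with slope at most $R$, the quantity $\Dd$ is comparable to $\|\eta-\eta_*\|_{H^1}$, with constants depending on $R$. The term $\|u-u_*\|_\rho^2$ measures the kinetic energy of the perturbation, as the norms of the potentials do in \cite{CW}. Without a slope bound, the energy does not control the $H^1$ norm: a tent of height $\ell$ and width $\ell^2$ adds $O(\ell)$ to the length but is of order one in $H^1$. Theorem~\ref{thm:coercive} shows that $\dist$ is the quantity that energy and momentum do control.
\end{remark}

Near the critical Bond number $\beta_0$, the model is the steady Kawahara equation
\begin{equation}\label{kawahara}
K_\mu Z=Z^2,\qquad K_\mu:=1-\partial_x^2+\mu\partial_x^4 .
\end{equation}
For $0\le\mu\le1/4$ it has a unique even nonzero decaying solution $Z_\mu$, which is positive and unimodal \cite{AT,BCT}. The parameter $\delta$ of \cite{CW} is given by $4\mu(1+\delta)^2=1$, so this is the range $\delta\ge0$. For $|\delta|\ll1$, \cite[Theorem~1.3]{CW} reduces conditional stability or instability to a monotonicity property of these profiles, which is left open there. We show that the waves are stable, and do so for all $\delta\ge0$.

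\begin{theorem}[Critical surface tension]\label{thmC}
There is a universal $\mu_0>1/4$ such that $Z_\mu$ continues to $0\le\mu\le\mu_0$ and the following holds. If $|\kappa|\ge1/M$ and $\mu\le\mu_0$, then conclusions {\rm(a)} and {\rm(b)} of Theorem~\ref{thmA} are true for $0<\varepsilon<\varepsilon_0(M)$, with $\alpha:=2\varepsilon/(3\kappa)$ and $Z:=Z_\mu$.
\end{theorem}

The new information about the model equation is the following.

\begin{theorem}[Kawahara slope condition]\label{thmK}
For $0\le\mu\le\mu_0$, the operator $\Lop:=K_\mu-2Z_\mu$ has exactly one negative eigenvalue, which is simple, its kernel is spanned by $Z_\mu'$, and $\jb{\Lop^{-1}Z_\mu,Z_\mu}<0$.
\end{theorem}

The first two assertions are known; see \cite[Section~3.3]{CW}. The inequality was known at $\mu=36/169$, where $Z_\mu$ is explicit \cite{Al}, and near that value and near $\mu=0$ \cite{KM}. By the classical theory \cite{BSS}, it implies that all the monotone solitary waves of the Kawahara equation are orbitally stable in $H^2$.

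We do not prove global existence: \eqref{stable} holds for as long as the solution exists and its interface is a single simple curve. We also do not treat weak surface tension, or the near-critical waves with $\kappa\to0$.

\subsection{Idea of the proof}

The energy is not differentiable on the energy space, and earlier proofs use the a priori bound to control its Taylor remainder. We avoid expanding the kinetic energy at all. If $\Psi$ equals $y$ on $\Sf$ and vanishes on the walls, then completing a square gives, for irrotational flow,
\[
E-cP\ \ge\ V(\Sf)-\frac{c^2}{2}\int\rho|\nabla\Psi|^2 ,
\]
where $E$, $P$, and $V$ are the energy, momentum, and potential energy. So one good choice of $\Psi$ is enough. We trap $\Sf$ between two graphs that are Lipschitz close to the wave, set $\Psi=y$ between them, and take $\Psi$ harmonic elsewhere. Surface tension makes the area between the graphs much smaller than $\Dd^2$, and on Lipschitz graphs the Dirichlet integral has a good Taylor expansion.

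Several of the tools are borrowed. The reduced functional behind \eqref{coercive} below is Buffoni's \cite{Bu}. Lipschitz approximation by a maximal function is standard for minimal surfaces \cite{Ma}, and $\Dd$ resembles the relative energy of Fischer and Hensel \cite{FH}. Passing from a positive second variation to minimality in a weak topology is in the spirit of \cite{AFM}. The long-wave rescaling of the Hessian follows \cite{Mi,CW}, although we never need to differentiate in $c$. For Theorem~\ref{thmK} we factor $K_\mu$ into second-order operators and use the maximum principle, as Amick and Toland \cite{AT} did for uniqueness. We then play a single sign change against integral identities, a device familiar from \cite{FL}.

\subsection{Plan of the article}

Section~\ref{sec:form} defines the energy and momentum for rough interfaces and introduces a coercivity condition on the wave. Section~\ref{sec:spec} proves Theorem~\ref{thmK}, constructs the small waves, and verifies the condition for them. Section~\ref{sec:proof} shows that the condition implies stability, whatever the amplitude. The conservation of momentum is checked in Appendix~\ref{app}.

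\section{Variational formulation for rough interfaces}\label{sec:form}

\subsection{Interfaces and Lipschitz approximation}

An \emph{interface} is the image $\Sf$ of an injective Lipschitz map $X=(x,y):\R\to D$ with $|\dot X|=1$ almost everywhere and
\[
\int_\R(1-\dot x+y^2)\dd s<\infty .
\]
Then $x(s)-s$ is bounded, and $y\in H^1(\R)$ because $\dot y^2\le2(1-\dot x)$. The curve divides $D$ into two open sets $\Omega_\pm$. If $f\in L^2(\R)$ is bounded and continuous, then writing $1=\dot x+(1-\dot x)$ shows that $f(x(\cdot))\in L^2(\R)$. In particular $\Dd<\infty$.

Fix $\eta_*\in H^3(\R)$, possibly zero; constants may depend on it. Along $\Sf$, let $p:=\eta_*'(x)$ and $z:=y-\eta_*(x)$, and let $\vartheta$ be the angle from $\mathbf t(x)$ to $\dot X$. Then
\begin{equation}\label{angle}
e:=\tfrac12|\dot X-\mathbf t|^2=1-\cos\vartheta,\qquad \dot z=\jb p\sin\vartheta,\qquad \jb p\,\dot x=\cos\vartheta-p\sin\vartheta .
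\end{equation}
Thus $\Dd^2=\int(2e+z^2)\dd s$, and the Sobolev inequality gives
\begin{equation}\label{height}
\delta:=\sup|z|\le C\Dd .
\end{equation}

\begin{lemma}[Lipschitz approximation]\label{lem:lip}
For all sufficiently small $r>0$ and every interface, there are an open set $B\subset\R$ with $|B|\le r^{-2}\Dd^2$ and $Cr$-Lipschitz functions $\zeta$ and $w\ge0$ with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item $|\zeta|\le\delta$, and $z(s)=\zeta(x(s))$ for $s\notin B$.
\item $|z(s)-\zeta(x(s))|\le w(x(s))$ for all $s$. Moreover $w\le2\delta$ and $|\{w>0\}|\le|B|$.
\item $\displaystyle\int e\dd s\ge\Big(\frac12-Cr\Big)\int\frac{(\zeta')^2}{\jb{\eta_*'}^3}\dd x$.
\item $\|\zeta\|^2\le\int z^2\dd s+\delta^2|B|$ and $\int z^2\dd s\le C\|\zeta\|^2+\delta^2|B|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the union of the open intervals on which the mean of $e$ exceeds $r^2$. The maximal inequality gives $|B|\le2r^{-2}\int e\dd s$. If $s_0\notin B$, then the mean of $|\dot X-\mathbf t|$ between $s_0$ and any other $s$ is at most $\sqrt2\,r$. Since the first component of $\mathbf t$ is bounded below, for small $r$ we get
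\begin{equation}\label{cone}
\frac{x(s)-x(s_0)}{s-s_0}\ge\frac1C,\qquad |z(s)-z(s_0)|\le Cr|x(s)-x(s_0)| .
\end{equation}
So $x$ is an increasing bi-Lipschitz map of $\R\setminus B$ onto a closed set $G$. The components $(s_1,s_2)$ of $B$ are bounded and correspond to the components $(x(s_1),x(s_2))$ of $\R\setminus G$. Hence $|\R\setminus G|\le|B|$.

Define $\zeta$ on $G$ by (a). On each component of $\R\setminus G$, interpolate so that $\zeta'/\jb{\eta_*'}^3$ is constant. By \eqref{cone}, $\zeta$ is $Cr$-Lipschitz, and (a) and (d) hold. Part (b) follows from \eqref{cone} if we let $w$ be the smaller of $2\delta$ and $Cr$ times the distance to $G$.

For (c), we claim that there is $C_1$ such that, whenever $|m|\le Cr$,
\begin{equation}\label{calib}
e\ge m\dot z-\tfrac12(1+C_1r)\,m^2\jb p^3\dot x .
\end{equation}
Put $n:=m\jb p$ and $A:=\frac12(1+C_1r)n^2$. By \eqref{angle}, the claim is that $(1-A)\cos\vartheta+(n+pA)\sin\vartheta\le1$. If $C_1r\le1$, then
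\[
(1-A)^2+(n+pA)^2\le1-C_1rn^2+C|n|^3,
\]
and this is at most $1$ when $C_1$ is large. This proves \eqref{calib}.

Now take $m(s):=\zeta'(x(s))/\jb p^3$ for $s\notin B$. On each component of $B$, let $m$ be the constant used in the interpolation. Integrate \eqref{calib} between two points outside $B$. Both $\int m\dot z\dd s$ and $\int m^2\jb p^3\dot x\dd s$ equal $\int(\zeta')^2\jb{\eta_*'}^{-3}\dd x$ over the corresponding interval. Off $B$ this is a change of variables, and on a component of $B$ both integrands are exact derivatives. Letting the endpoints tend to $\pm\infty$ gives (c).
\end{proof}

\subsection{The energy and the momentum}\label{sec:EP}

A \emph{state} $U=(\Sf,u)$ consists of an interface and a field $u\in L^2(D;\R^2)$ whose distributional curl $\omega=\partial_xu_2-\partial_yu_1$ in each of $\Omega_\pm$ is an integrable function. Its energy is
\[
E:=\frac12\int_D\rho|u|^2+V,\qquad V:=\sigma\int_\R(1-\dot x)\dd s+\frac{\tilde g}2\int_\R y^2\dot x\dd s .
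\]

Call $\Psi\in H^1(D)$ \emph{admissible} if it is bounded and continuous on $\overline D$, equals $y$ on $\Sf$, and vanishes on the walls. Such functions exist. Indeed, apply Lemma~\ref{lem:lip} with $\eta_*=0$, and multiply $\max\{\zeta-w,\min\{y,\zeta+w\}\}$ by a cutoff in $y$ that equals $1$ on $\Sf$. With $\nabla^\perp:=(\partial_y,-\partial_x)$, the momentum is
\begin{equation}\label{P}
P:=\int_D\rho\,\big(u\cdot\nabla^\perp\Psi+\omega\,(y-\Psi)\big).
\end{equation}
This does not depend on $\Psi$. The difference $f$ of two admissible functions is a limit, in $H^1$ and boundedly almost everywhere, of functions in $C_c^\infty(\Omega_+\cup\Omega_-)$: truncate at small levels, cut off in $x$, and mollify. Hence $\int_{\Omega_\pm}u\cdot\nabla^\perp f=\int_{\Omega_\pm}\omega f$. For an irrotational graph whose potentials have traces $\varphi_\pm$, formula \eqref{P} gives the usual momentum $-\int\eta'(\rho_-\varphi_--\rho_+\varphi_+)\dd x$.

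By a \emph{solution} we mean any family of states $U(t)$ such that $\Sf(t)$ is continuous in the Hausdorff distance and
\begin{equation}\label{conserved}
E(U(t))\le E(U(0)),\qquad P(U(t))=P(U(0)),\qquad\Lambda(U(t))\le\Lambda(U(0)).
\end{equation}
Nothing else about \eqref{euler} will be used. The solutions considered in \cite{CW} satisfy \eqref{conserved}. So do classical solutions with integrable vorticity, whether or not they overturn; see Appendix~\ref{app}, and \cite{SZ} for the local theory.

\subsection{Traveling waves}

For a Lipschitz $\eta\in H^1(\R)$ with $-d_-<\eta<d_+$, let $\Psi[\eta]$ be the admissible function for its graph that is harmonic in both layers. Put
\[
L_\pm(\eta):=\frac{\rho_\pm}2\int_{\Omega_\pm}|\nabla\Psi[\eta]|^2,\qquad L:=L_++L_- .
\]
Now let $\eta_*\in H^3\setminus\{0\}$, and write $\Psi_*:=\Psi[\eta_*]$ and $L_*:=L(\eta_*)>0$. By elliptic regularity, $\nabla\Psi_*$ lies in $H^1\cap W^{1,\infty}$ in each layer. Define the functions
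\[
L_\pm':=\mp\frac{\rho_\pm}2\Big(1-|\nabla(\Psi_*-y)|^2\Big)\Big|_{y=\eta_*\pm0},\qquad L':=L_+'+L_-',\qquad V':=\tilde g\eta_*-\sigma\Big(\frac{\eta_*'}{\jb{\eta_*'}}\Big)' ,
\]
which belong to $L^2\cap L^\infty$. A \emph{solitary wave} of speed $c$ is such a profile, together with the velocity $u_*=c\nabla^\perp\Psi_*$, for which Bernoulli's condition $V'=c^2L'$ holds. Its energy and momentum are
\begin{equation}\label{EPstar}
E_*=V_*+c^2L_*,\qquad P_*=2cL_*,\qquad\text{where }V_*:=V(\eta_*).
\end{equation}

\begin{lemma}[Expansion of $L$]\label{lem:taylor}
There are bounded quadratic forms $L_\pm''$ on $H^{1/2}(\R)$ such that, if $\zeta\in H^1$ is small in $W^{1,\infty}$ and $\eta=\eta_*+\zeta$, then
\[
\big|L_\pm(\eta)-L_\pm(\eta_*)-\jb{L_\pm',\zeta}-\tfrac12L_\pm''[\zeta]\big|\le C\|\zeta\|_{W^{1,\infty}}\|\zeta\|_{H^{1/2}}^2 .
\]
Moreover, $\|c\nabla^\perp\Psi[\eta]-u_{*\pm}\|\le C\|\zeta\|_{H^{1/2}}$ in $L^2$ of the corresponding layer of $\eta$.
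\end{lemma}

\begin{proof}
By symmetry it suffices to treat the lower layer $\Omega_*$ of the wave, with $\rho_-=1$. Let $\chi\in C_c^\infty(\R)$ have integral one. We use the regularizing extension (compare \cite{La})
\[
\theta(x,y):=\frac{d_-+y}{d_-+\eta_*(x)}\int\chi(a)\,\zeta\big(x-(\eta_*(x)-y)a\big)\dd a .
\]
It equals $\zeta$ on the interface and $0$ on the wall, and $\|\theta\|_{W^{1,\infty}}\le C\|\zeta\|_{W^{1,\infty}}$. Plancherel's theorem, in the variables $x$ and $\eta_*-y$, gives $\|\theta\|_{H^1}\le C\|\zeta\|_{H^{1/2}}$. The map $Y(x,y):=(x,y+\theta)$ is bi-Lipschitz from $\Omega_*$ onto the lower layer of $\eta$.

Write $\mathbf b:=\nabla\Psi_*$, $\mathbf q:=\nabla\theta$, and $\mathbf v:=\mathbf q+\nabla\phi$. Pulling back the Dirichlet principle by $Y$,
\[
L_-(\eta)=\min_{\phi\in H_0^1(\Omega_*)}\frac12\int_{\Omega_*}(\mathbf b+\mathbf v)\cdot A(\mathbf q)(\mathbf b+\mathbf v),\qquad
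A(\mathbf q):=\begin{pmatrix}1+q_2&-q_1\\-q_1&\frac{1+q_1^2}{1+q_2}\end{pmatrix},
\]
and $\Psi[\eta]\circ Y=\Psi_*+\theta+\phi$ at the minimizer. Expand $A=I+A_1+A_2+O(|\mathbf q|^3)$ by degree. Since $\mathbf b$ is bounded and $\int\mathbf b\cdot\nabla\phi=0$, the functional equals
\[
L_-(\eta_*)+\int\mathbf T\cdot\mathbf q+\int\Big(\tfrac12|\mathbf v|^2+\mathbf b\cdot A_1\mathbf v+\tfrac12\mathbf b\cdot A_2\mathbf b\Big)+O\big(\|\mathbf q\|_\infty(\|\mathbf q\|^2+\|\nabla\phi\|^2)\big),
\]
where $\mathbf T:=\big(b_1-b_1b_2,\ b_2+\frac12(b_1^2-b_2^2)\big)$. This field is divergence free. On the interface $b_1=\eta_*'(1-b_2)$, so that $\mathbf T\cdot(-\eta_*',1)=L_-'$. Hence $\int\mathbf T\cdot\mathbf q=\jb{L_-',\zeta}$.

Define $\frac12L_-''[\zeta]$ as the minimum over $\phi$ of the second integral. It is a quadratic form in $\zeta$, bounded by $C\|\mathbf q\|^2$. Comparison with $\phi=0$ shows that $\|\nabla\phi\|\le C\|\mathbf q\|$ at the minimizer, both with and without the error term. The expansion follows. The last assertion holds because
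\[
|(\nabla\Psi[\eta])\circ Y-\mathbf b|\le C(|\mathbf q|+|\nabla\phi|),\qquad |u_{*-}\circ Y-u_{*-}|\le C|\theta| .\qedhere
\]
\end{proof}

Solitary waves are therefore the nonzero critical points of $V-c^2L$. With $L'':=L_+''+L_-''$, the second variation is
\[
Q[\zeta]:=\int_\R\Big(\frac{\sigma(\zeta')^2}{\jb{\eta_*'}^3}+\tilde g\zeta^2\Big)\dd x-c^2L''[\zeta].
\]
We call the wave \emph{coercive} if there are $a,C>0$ such that
\begin{equation}\label{coercive}
Q[\zeta]+\frac{2c^2}{L_*}\jb{L',\zeta}^2+C\jb{\eta_*',\zeta}^2\ge a\|\zeta\|_{H^1}^2\qquad\text{for all }\zeta\in H^1(\R).
\end{equation}
The first two terms are the second variation of $V+P_*^2/(4L)$.

\section{Spectral analysis}\label{sec:spec}

We begin with a standard fact from the energy-momentum method \cite{GSS,BSS}.

\begin{lemma}[Rank one correction]\label{lem:rank}
Let $A$ be self-adjoint on $L^2(\R)$. Suppose its spectrum consists of a simple negative eigenvalue, a simple eigenvalue $0$ with eigenfunction $f_0$, and a closed subset of $(0,\infty)$. If $f\perp f_0$ and $\jb{A^{-1}f,f}<-1$, then $A+f\otimes f+f_0\otimes f_0$ is positive definite.
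\end{lemma}

\begin{proof}
Work in $f_0^\perp$, and put $v:=A^{-1}f$ and $t:=-\jb{Av,v}>1$. There $A$ has one negative direction and no kernel. It is therefore positive on the $A$-orthogonal complement of $v$, which is $f^\perp$. At $av+v_0$ with $v_0\perp f$, the corrected form equals $a^2(t^2-t)+\jb{Av_0,v_0}$. So the corrected operator is strictly positive, and its essential spectrum is bounded away from $0$.
\end{proof}

\begin{remark}\label{rem:gss}
Along a $C^1$ branch $\eta_c$ of waves, $Q\partial_c\eta_c=2cL'$. The moment of instability $d(c)=E_*-cP_*$ has $d'=-2cL_*$, so
\[
d''=-2L_*\Big(1+\frac{2c^2}{L_*}\jb{Q^{-1}L',L'}\Big).
\]
Thus \eqref{coercive} holds whenever $Q$ has the spectrum in Lemma~\ref{lem:rank} and $d''>0$. These are the conditions from which conditional stability is deduced in \cite{CW}.
\end{remark}

\subsection{The Kawahara equation}

The notation introduced in this subsection is local to it. We use the following results of Amick and Toland \cite{AT} and Buffoni, Champneys, and Toland \cite{BCT}, who write \eqref{kawahara} as $Z''''+\mathsf PZ''+Z=Z^2$ with $\mathsf P=-\mu^{-1/2}$. For $0<\mu\le1/4$ there is exactly one nonzero decaying solution up to translation. When centered, it is even, positive, and decreasing on $(0,\infty)$. Its orbit is a transverse intersection of the stable and unstable manifolds in the zero energy level; equivalently, $\ker\Lop$ is spanned by $Z_\mu'$. For $\mu=0$ the same facts are classical, with $Z_0=\frac32\sech^2(x/2)$. Since the origin is hyperbolic, all the functions below decay exponentially with their derivatives.

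Fix $0<\mu\le1/4$ and choose $\tau\in(0,1]$ with $\mu=\tau/(1+\tau)^2$. After a dilation by $\sqrt{1+\tau}$, the profile becomes a solution $\phi$ of
\[
(1-\tau\partial_x^2)(1-\partial_x^2)\phi=\phi^2,\qquad\text{and}\qquad\Lop=(1-\tau\partial_x^2)(1-\partial_x^2)-2\phi .
\]
Put $v:=\phi-\phi''$, $p:=-\phi'$, and $q:=-v'$. Then
\[
v-\tau v''=\phi^2,\qquad p-p''=q,\qquad q-\tau q''=2\phi p .
\]
The maximum principle gives $v>0$ on $\R$, $p,q>0$ on $(0,\infty)$, and $p'(0)>0$.

\begin{lemma}[Comparison]\label{lem:comp}
Let $f$ be smooth, even, and exponentially decaying with its derivatives. If $\Lop f=-F<0$ and $f(0)\ge0$, then $W:=fp'-f'p>0$ on $(0,\infty)$. In particular, $f/p$ is strictly decreasing there.
\end{lemma}

\begin{proof}
Let $\tilde f:=f-f''$ and $\widetilde W:=\tilde fq'-\tilde f'q$. The equations give $W'=\tilde fp-fq$ and $\tau\widetilde W'=-2\phi W'-Fq$. Integrating from $x$ to $\infty$,
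\[
\tau\widetilde W(x)=\int_x^\infty\Big(2p(y)\big(W(y)-W(x)\big)+F(y)q(y)\Big)\dd y .
\]
We have $W(0)\ge0$ and $W(\infty)=0$. If the conclusion fails, then $W$ attains a nonpositive minimum over $[0,\infty)$ at some $x_1>0$. At that point $W'=0$ and $\widetilde W>0$, so
\[
\frac{W''}{pq}=\Big(\frac{W'}{pq}\Big)'=\Big(\frac{\tilde f}q-\frac fp\Big)'=-\frac{\widetilde W}{q^2}+\frac W{p^2}<0 .
\]
This is impossible at a minimum.
\end{proof}

\begin{lemma}[A monotone quantity]\label{lem:mono}
The function $T:=\frac74(\phi-\phi^{-1})+2(1+\tau)\phi''/\phi$ is strictly decreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
On $(0,\infty)$, put $j:=p/\phi$, $r:=v/\phi$, $s:=q/p$, and $z:=s-r$. Then $r'=-jz$ and $\phi''/\phi=1-r$, so
\[
T'=-j\Big(\tfrac74(\phi+\phi^{-1})-2(1+\tau)z\Big).
\]
Since $\phi+\phi^{-1}>2$ except at one point at most, it suffices to prove that $z\le z_0:=\frac7{4(1+\tau)}$.

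Lemma~\ref{lem:comp} applies to $f=\phi$, because $\Lop\phi=-\phi^2$, and gives $j'>0$. Also $j<1$, because $(\phi^2-p^2)'=-2pv<0$. The equations for $v$ and $q$ read
\[
\tau(r''-2jr')=\tau r^2+(1-\tau)r-\phi,\qquad \tau\Big(s''+2\frac{p'}ps'\Big)=\tau s^2+(1-\tau)s-2\phi .
\]
Subtracting, and using $p'/p=j'/j-j$, we obtain
\begin{equation}\label{zeq}
\tau p^{-2}(p^2z')'=z\big(1-\tau+2\tau r+\tau z+2\tau j'\big)-\phi .
\end{equation}
The first integral $\tau(\phi'\phi'''-\frac12(\phi'')^2)-\frac{1+\tau}2(\phi')^2+\frac12\phi^2-\frac13\phi^3=0$ can be written
\[
\tfrac23\phi=1-\tau(1-r)^2-j^2(1-\tau+2\tau s).
\]
Hence $\frac23\phi\le1$ and $\frac23\phi\le1-\tau+2\tau r$. Where $z>0$, the right-hand side of \eqref{zeq} is therefore at least $\frac23\phi\,\big(z(1+\tau z)-\frac32\big)$. If $z\ge z_0$, then $z\ge\frac78$ and $z(1+\tau z)\ge\frac74\cdot\frac78>\frac32$.

So $p^2z'$ is strictly increasing on each component of $\{z>z_0\}$. On the other hand,
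\[
p^2z'=q'p-qp'+j^2(q\phi-vp)
\]
tends to $0$ at $0$ and at $\infty$. It is thus nonnegative at the left end of such a component and nonpositive at the right end. It follows that there is no such component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmK}]
The multipliers $K_\mu^{-1}$ and $K_\mu^{-1/2}$ are norm continuous in $\mu\ge0$. On the even functions in $H^1$, the operator $I-2K_\mu^{-1}Z_\mu$ is an injective compact perturbation of the identity. By uniqueness and the implicit function theorem applied to $Z=K_\mu^{-1}Z^2$, the map $\mu\mapsto Z_\mu\in H^1$ is continuous on $[0,1/4]$ and continues a little beyond. The even function $w:=-\Lop^{-1}Z_\mu$ is likewise continuous in $H^1$. Bootstrapping shows that $Z_\mu$ is continuous in every $H^m$.

The family $I-2K_\mu^{-1/2}Z_\mu K_\mu^{-1/2}$ is norm continuous and always has $K_\mu^{1/2}Z_\mu'$ in its kernel. The kernel is one-dimensional for $\mu\le1/4$, and hence slightly beyond. So the Morse index is constant, and it equals $1$ at $\mu=0$.

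It remains to prove that $\jb{w,Z_\mu}>0$ on $[0,1/4]$, since we can then take $\mu_0$ close to $1/4$. The set of $\mu\in[0,1/4]$ with $w(0)>0$ and $\jb{w,Z_\mu}>0$ is open. It contains $0$, where $w=Z_0+\frac12xZ_0'$. We show that it is closed.

At a limit point $\mu>0$, pass to the dilated variable, so that $\Lop w=-\phi$. Then $w(0)\ge0$ and $I:=\int w\phi\ge0$. By Lemma~\ref{lem:comp}, $w/p$ is strictly decreasing on $(0,\infty)$. Let $N:=\int\phi^2=\int\phi$. We have
\[
\Lop\phi=-\phi^2,\qquad\Lop1=1-2\phi,\qquad\Lop(x\phi')=2(1+\tau)\phi''-4\phi+4\phi^2 .
\]
Pairing these with $w$ gives
\begin{equation}\label{moments}
\int w\phi^2=N,\qquad\int w=2I-N,\qquad2(1+\tau)\int w\phi''=4I-\tfrac72N .
\end{equation}
If $w(0)=0$, then $w/p\to0$ as $x\to0$, so $w<0$ on $(0,\infty)$. This contradicts the first identity. If $I=0$, then $w$ changes sign exactly once on $(0,\infty)$, from positive to negative, at some $x_0$. Lemma~\ref{lem:mono} then gives
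\[
\int w\phi T=\int w\phi\,\big(T-T(x_0)\big)>0 .
\]
But \eqref{moments} says that $\int w\phi T=I/2=0$. Hence $w(0)>0$ and $I>0$.
\end{proof}

\subsection{The limiting operators}

In both main theorems, $Z$ solves a model equation $KZ=\mathsf n(Z)$:
\begin{align*}
\text{Theorem~\ref{thmA}:}&\quad K=K_0,\quad \mathsf n(Z)=\tfrac32(1-b)Z^2+2bZ^3;\\
\text{Theorem~\ref{thmC}:}&\quad K=K_\mu,\quad \mathsf n(Z)=Z^2 .
\end{align*}

\begin{lemma}[Model coercivity]\label{lem:model}
For $b\ge0$, respectively $0\le\mu\le\mu_0$, the operator $\Lop:=K-\mathsf n'(Z)$ has no even kernel, and there are $a_0,C_0>0$ with
\[
\Lop+C_0\,Z\otimes Z+C_0\,Z'\otimes Z'\ge a_0K .
\]
\end{lemma}

\begin{proof}
Because $\mathsf n'(Z)$ is bounded, it is enough to apply Lemma~\ref{lem:rank} with $f$ a large multiple of $Z$. In the second case its hypotheses are given by Theorem~\ref{thmK}.

In the first case, $Z'$ has one zero, so the spectral hypothesis follows from Sturm's theorem. The positive even solution $Z^t$ of $-Z''+tZ=\mathsf n(Z)$ satisfies $(Z')^2=Z^2(t-(1-b)Z-bZ^2)$. An elementary integration gives
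\[
\frac{\mathrm d}{\mathrm dt}\int(Z^t)^2\dd x=\frac{4\sqrt t}{(1-b)^2+4bt}.
\]
Since $\Lop\partial_tZ^t=-Z$ at $t=1$, we find $\jb{\Lop^{-1}Z,Z}=-2/(1+b)^2<0$.
\end{proof}

\subsection{Long-wave expansion}

For the rest of this section we choose units with $d_+=\rho_-=c^2=1$, so that $\sigma=\beta$ and $\tilde g=\lambda$. Constants depend only on $M$. Let
\begin{align*}
\mathfrak m(\xi)&:=\lambda+\beta\xi^2-\xi\coth(h\xi)-\varrho\,\xi\coth\xi,\\
\mathcal N(\eta)&:=\frac{\eta^2}2\Big(\frac1{h+\eta}+\frac\varrho{1-\eta}-\lambda_0\Big).
\end{align*}
Then $\mathcal N'(\eta)=\frac32\kappa\eta^2+2\nu\eta^3+O(\eta^4)$. From
\[
1+\frac{x^2}3-x\coth x=\sum_{n\ge1}\frac{2x^4}{n^2\pi^2(x^2+n^2\pi^2)}
\]
we see that $\mathfrak m(\xi)=\varepsilon+(\beta-\beta_0)\xi^2+\gamma\xi^4\mathfrak g(\xi)$, where $\mathfrak g>0$ and $\mathfrak g(\xi)=1+O(\xi^2)$.

\begin{lemma}[Structure of the remainder]\label{lem:R}
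For $\eta$ small in $H^3$,
\[
V(\eta)-L(\eta)=\tfrac12\jb{\mathfrak m(-i\partial_x)\eta,\eta}-\int\mathcal N(\eta)\dd x-R(\eta,\eta'),
\]
where $R(v_1,v_2)$ is analytic near $0$ in $H^2\times H^2$. Its partial $L^2$ gradients $R_1,R_2$ are analytic with values in $H^2$. With $n_i:=\|v_i\|_{H^2}$, they satisfy
\begin{gather*}
\|R_1\|_{H^2}\le Cn_2^2,\qquad\|R_2\|_{H^2}\le C(n_1+n_2)n_2,\\
\|D_1R_1\|\le Cn_2^2,\qquad\|D_2R_1\|+\|D_1R_2\|\le Cn_2,\qquad\|D_2R_2\|\le C(n_1+n_2),
\end{gather*}
where the last three bounds hold in the operator norms of both $H^2$ and $L^2$.
\end{lemma}

\begin{proof}
Consider a lower layer of depth $d$ and density $1$. Flatten it by $y=-d+(d+\eta)t$, and write $\Psi=t\eta+\phi$ with $\phi\in H_0^1(\Sigma)$, $\Sigma:=\R\times(0,1)$. Since $\int_0^1\phi_t\dd t=0$, its contribution to $L$ is $\frac12\int\eta^2/(d+\eta)\dd x+\mathcal M_d(\eta,\eta')$, where
\[
\mathcal M_d(v_1,v_2):=\min_\phi\frac12\int_\Sigma F,\qquad F:=\frac{\phi_t^2}{d+v_1}+(d+v_1)\Big(\phi_x+\frac{tv_2(d-\phi_t)}{d+v_1}\Big)^2 .
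\]
By reflection, the upper layer contributes $\varrho$ times the same expression with $d=1$ and $-\eta$.

The space $H^2(\Sigma)$ is an algebra, and $d\partial_x^2+d^{-1}\partial_t^2:H^3\cap H_0^1\to H^1$ is an isomorphism. So the minimizer is an analytic function of small $(v_1,v_2)\in H^2\times H^2$, with values in $H^3(\Sigma)$. It vanishes when $v_2=0$. The gradients of $\mathcal M_d$ are $\frac12\int_0^1\partial_{v_i}F\dd t$, evaluated at the minimizer. They are analytic with values in $H^2$, and by inspection they are $O(n_2^2)$ for $i=1$ and $O(n_2)$ for $i=2$.

In particular, the quadratic part of $\mathcal M_d$ at the origin depends only on $v_2$. Let $R$ be the sum of the terms of degree at least three in
\[
\mathcal M_h(v_1,v_2)+\varrho\mathcal M_1(-v_1,-v_2)-\beta\int(\jb{v_2}-1)\dd x .
\]
Solving the Dirichlet problem in the flat layers shows that the quadratic part of $V-L$ has symbol $\mathfrak m$. This proves the formula. The $H^2$ bounds follow from the power series of $R_1$ and $R_2$. Finally, $D_iR_j$ is the formal adjoint of $D_jR_i$, so the operator bounds also hold on $H^{-2}$, and by interpolation on $L^2$.
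\end{proof}

\subsection{The rescaled problem}

For $0<k\le1$, put $\|f\|_k:=\|\jb\xi\jb{k\xi}^2\hat f\|$. This norm lies between those of $H^1$ and $H^3$. It satisfies $\|f_1f_2\|_k\le C\|f_1\|_k\|f_2\|_k$ uniformly in $k$.

\begin{theorem}[Existence and coercivity]\label{thm:small}
Take any sequence of parameters as in Theorem~\ref{thmA} or Theorem~\ref{thmC}, with $\varepsilon\to0$. Eventually there is an even solitary wave $\alpha\tilde\eta(k\,\cdot)$, and $\|\tilde\eta-Z\|_k\to0$. Every sequence of solitary waves with $\|\tilde\eta-Z\|_k\to0$ is eventually coercive.
\end{theorem}

\begin{proof}
Passing to subsequences, we may assume that $b$, respectively $\mu$, converges, and replace $(K,\mathsf n,Z)$ by its limit. In both cases
\[
k\to0,\qquad\alpha\to0,\qquad\iota:=|\alpha|k^{3/2}/\varepsilon\to0 .
\]
Indeed, in the first case $\alpha^2,k^2\le M\varepsilon$, and also $\mu\to0$. In the second, $|\alpha|\le M\varepsilon$ and $k^4=\mu\varepsilon/\gamma$.

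Let $\mathcal K$ be the multiplier with symbol
\[
\mathfrak m(k\xi)/\varepsilon=1+\xi^2+\mu\xi^4\mathfrak g(k\xi)\ \ge\ 1+\xi^2 .
\]
This symbol converges locally uniformly to that of $K$. Hence the symbols of $\mathcal K^{-1}$ and $\mathcal K^{-1/2}$ converge uniformly to those of $K^{-1}$ and $K^{-1/2}$. By the choice of $\alpha$, we have $\mathcal N'(\alpha\tilde\eta)/(\alpha\varepsilon)=\mathsf n(\tilde\eta)+o(1)$, in $C^1$ on bounded sets for $\|\cdot\|_k$. If $\eta=\alpha\tilde\eta(k\,\cdot)$ with $\|\tilde\eta\|_k$ bounded, then
\begin{equation}\label{sizes}
\|\eta\|_{H^2}+k^{-1}\|\eta'\|_{H^2}\le C|\alpha|k^{-1/2}=C(\beta-\beta_0)\,\iota\to0 .
\end{equation}

\emph{Existence.} By Lemma~\ref{lem:R}, $\eta$ is a critical point of $V-L$ if and only if
\[
\tilde\eta=\mathcal K^{-1}\frac{\mathcal N'(\alpha\tilde\eta)}{\alpha\varepsilon}+\frac1{\alpha\varepsilon}\mathcal K^{-1}\Big(R_1(\cdot/k)-k\partial_x\big[R_2(\cdot/k)\big]\Big),
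\]
where $R_i=R_i(\eta,\eta')$. For any $f\in H^2$,
\[
\|\mathcal K^{-1}[f(\cdot/k)]\|_k+\|\mathcal K^{-1}\partial_x[f(\cdot/k)]\|_k\le Ck^{1/2}\|f\|_{H^2}.
\]
Lemma~\ref{lem:R} and \eqref{sizes} give $\|R_1\|_{H^2}\le C\alpha^2k$ and $\|R_2\|_{H^2}\le C\alpha^2$. So the last term of the equation is $O(\iota)$ on bounded sets. The same lemma shows that its derivative is $O(\iota)$ too. The equation is thus $\tilde\eta=\mathcal K^{-1}\mathsf n(\tilde\eta)+o(1)$ in $C^1$, it preserves evenness, and $Z$ solves it up to $o(1)$.

On the even functions in $H^1$, the operator $I-\mathcal K^{-1}\mathsf n'(Z)$ converges in norm to $I-K^{-1}\mathsf n'(Z)$, which is invertible by Lemma~\ref{lem:model}. Since $\|\mathcal K^{-1}f\|_k\le C\|f\|_{H^1}$, the inverses are also uniformly bounded for $\|\cdot\|_k$. The contraction mapping principle gives the wave.

\emph{Coercivity.} Let $\zeta=f(k\,\cdot)$ with $f\in H^3$. By the $L^2$ bounds in Lemma~\ref{lem:R} and \eqref{sizes}, the second variation of $R(\eta,\eta')$ in the direction $\zeta$ is at most $C|\alpha|k^{1/2}\|f\|_{H^1}^2$ in absolute value. Therefore
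\begin{equation}\label{Qscaled}
\frac k\varepsilon Q[\zeta]=\jb{\mathcal Kf,f}-\jb{\mathsf n'(Z)f,f}+o(1)\|f\|_{H^1}^2 .
\end{equation}
Next, $L'=V'=\alpha\lambda\,\mathsf f(k\,\cdot)$, where
\[
\mathsf f:=\tilde\eta-\frac{\beta k^2\tilde\eta''}{\lambda\jb{\alpha k\tilde\eta'}^3}\to Z\quad\text{in }L^2,
\]
because $\|k^2\tilde\eta''\|\le k\|\tilde\eta\|_k$. Taking $\phi=0$ in $\mathcal M_d$ gives $L_*\le C\alpha^2/k$. Hence, eventually,
\begin{equation}\label{Pscaled}
\frac k\varepsilon\cdot\frac2{L_*}\jb{L',\zeta}^2\ge\frac1{C\varepsilon}\jb{\mathsf f,f}^2\ge C_0\jb{\mathsf f,f}^2 .
\end{equation}
The operators $A:=\mathsf n'(Z)-C_0\,\mathsf f\otimes\mathsf f-C_0\,\tilde\eta'\otimes\tilde\eta'$ converge in norm on $L^2$ to an operator $A_0$. Lemma~\ref{lem:model} says that $K^{-1/2}A_0K^{-1/2}\le1-a_0$. So eventually $\mathcal K^{-1/2}A\mathcal K^{-1/2}\le1-a_0/2$, that is,
\[
\jb{(\mathcal K-A)f,f}\ge\frac{a_0}2\jb{\mathcal Kf,f}\ge\frac{a_0}2\|f\|_{H^1}^2 .
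\]
Together with \eqref{Qscaled} and \eqref{Pscaled}, this proves \eqref{coercive} for $\zeta\in H^3$, and by density for $\zeta\in H^1$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We now fix a solitary wave, of any amplitude, and return to physical units. Constants depend on the wave but not on the state or on $r$. We write $\Delta E:=E-E_*$, $\Delta P:=P-P_*$, and $\|v\|_\rho^2:=\int_D\rho|v|^2$.

\subsection{A comparison stream function}

Let $r$ be small and suppose that $\delta\le r^3$. Take $B$, $\zeta$, and $w$ from Lemma~\ref{lem:lip}. That lemma gives
\begin{equation}\label{zetabounds}
\|\zeta\|_{H^1}\le C\Dd,\qquad \Dd^2\le C\Big(\int e\dd s+\|\zeta\|^2\Big),\qquad\delta|B|\le r\Dd^2 .
\end{equation}
It also gives $\|w\|\le Cr^2\Dd$ and $\|w'\|\le C\Dd$, whence
\begin{equation}\label{wbounds}
\|w\|_{L^1}\le Cr\Dd^2,\qquad\|w\|_{H^{1/2}}\le Cr\Dd .
\end{equation}

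\begin{lemma}[Comparison function]\label{lem:test}
There is an admissible $\Psi$ with $|\Psi|\le\max d_\pm$ such that $\|c\nabla^\perp\Psi-u_*\|_\rho\le C\Dd$ and
\begin{align}
\ell:=\tfrac12\|\nabla\Psi\|_\rho^2&=L_*+\jb{L',\zeta}+\tfrac12L''[\zeta]+O(r\Dd^2),\label{ell}\\
V&=V_*+\jb{V',\zeta}+\sigma\int e\dd s+\frac{\tilde g}2\|\zeta\|^2+O(r\Dd^2).\label{Vexp}
\end{align}
\end{lemma}

\begin{proof}
Let $\eta_\pm:=\eta_*+\zeta\pm w$. The interface lies in the closed region $\{\eta_-\le y\le\eta_+\}$, so $\{y<\eta_-\}\subset\Omega_-$ and $\{y>\eta_+\}\subset\Omega_+$. Define
\[
\Psi:=\Psi[\eta_-]\ \text{ for }y<\eta_-,\qquad\Psi:=y\ \text{ for }\eta_-\le y\le\eta_+,\qquad\Psi:=\Psi[\eta_+]\ \text{ for }y>\eta_+ .
\]
This function is admissible, and it is bounded by the maximum principle. By \eqref{wbounds}, the middle region has area $O(r\Dd^2)$. Thus
\[
\ell=L_+(\eta_+)+L_-(\eta_-)+O(r\Dd^2).
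\]
Apply Lemma~\ref{lem:taylor} to $\zeta\pm w$, which is $O(r)$ in $W^{1,\infty}$ and $O(\Dd)$ in $H^{1/2}$. Since $L_\pm'$ is bounded and $L_\pm''$ is continuous on $H^{1/2}$, the terms involving $w$ are $O(r\Dd^2)$ by \eqref{wbounds}. This proves \eqref{ell}. The velocity bound follows from the same lemma and the bound on the area.

By \eqref{angle}, $1-\dot x=e+(\jb p-1)\dot x+p\dot z/\jb p$. Integrating the last term by parts yields the exact formula
\[
V=V_*+\sigma\int e\dd s+\int\Big(V'(x)z+\frac{\tilde g}2z^2\Big)\dot x\dd s .
\]
Replacing $z$ by $\zeta(x(s))$ changes the last integral by $O(\delta|B|)$, and turns it into an integral in $x$. This gives \eqref{Vexp}.
\end{proof}

Let $|c_1|\le1$ and $\tilde c:=c+c_1$. Using this $\Psi$ in \eqref{P} and completing the square,
\[
E-\tilde cP=\tfrac12\|u-\tilde c\nabla^\perp\Psi\|_\rho^2+V-\tilde c^2\ell+O(\Lambda).
\]
By \eqref{EPstar}, $E_*-\tilde cP_*=V_*-\tilde c^2L_*+c_1^2L_*$. Subtract, insert \eqref{ell} and \eqref{Vexp}, and use $V'=c^2L'$. If $|c_1|\le C\min\{r,\Dd\}$, the result is
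\begin{equation}\label{master}
\begin{split}
\Delta E-\tilde c\,\Delta P={}&\tfrac12\|u-\tilde c\nabla^\perp\Psi\|_\rho^2+\sigma\int e\dd s+\frac{\tilde g}2\|\zeta\|^2-\frac{c^2}2L''[\zeta]\\
&-2cc_1\jb{L',\zeta}-c_1^2L_*+O(r\Dd^2+\Lambda).
\end{split}
\end{equation}

\subsection{Minimality among rough states}

Define the uniform distance of the interface from the orbit by
\[
\delta_*(U):=\inf_{a\in\R}\ \sup_{(x,y)\in\Sf}|y-\eta_*(x-a)| .
\]
By \eqref{height}, $\delta_*(U)\le C\dist(U)$.

\begin{theorem}[Energy-momentum inequality]\label{thm:coercive}
For a coercive solitary wave there are $\delta_0,a,C>0$ such that every state $U$ satisfies the following.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\delta_*(U)\le\delta_0$, then
\[
a\dist(U)^2\le\Delta E-c\,\Delta P+C\big((\Delta P)^2+\Lambda\big).
\]
\item If $\dist(U)\le\delta_0$, then
\[
|\Delta E-c\,\Delta P|\le C\big(\dist(U)^2+\Lambda\big),\qquad|\Delta P|\le C\big(\dist(U)+\Lambda\big).
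\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose $f_1,f_2\in C_c^\infty(\R)$ close in $L^2$ to $L'$ and $\eta_*'$, respectively. Then $\jb{f_2,\eta_*'}>0$, and \eqref{coercive} gives $a_1\in(0,\sigma)$ such that, for all $\zeta\in H^1$,
\begin{equation}\label{coercive2}
\tfrac12Q[\zeta]+\frac{c^2}{L_*}\Big(2\jb{f_1,\zeta}\jb{L',\zeta}-\jb{f_1,\zeta}^2\Big)+C\jb{f_2,\zeta}^2\ge2a_1\|\zeta\|_{H^1}^2 .
\end{equation}

We first fix the translation. We may assume $\delta\le2\delta_0$. Let
\[
\bar y(x):=-d_-+|\{y:(x,y)\in\Omega_-\}|
\]
be the mean height of the interface, so that $|\bar y-\eta_*|\le2\delta_0$. The continuous function $x_0\mapsto\jb{\bar y(\cdot+x_0)-\eta_*,f_2}$ equals $x_0\jb{\eta_*',f_2}+O(\delta_0+x_0^2)$. It therefore vanishes at some $|x_0|\le C\delta_0$. After translating $U$ by this amount, we have
\[
\jb{\bar y-\eta_*,f_2}=0,\qquad\delta\le C\delta_0 .
\]
We will choose $r$ small and then $\delta_0$ with $C\delta_0\le r^3$, so the previous subsection applies. Since the interface lies between $\eta_-$ and $\eta_+$, we have $|\bar y-\eta_*-\zeta|\le w$. Hence $|\jb{f_2,\zeta}|\le Cr\Dd$.

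Next we fix the speed by taking $c_1:=-c\jb{f_1,\zeta}/L_*$. Then $|c_1|\le C\min\{\delta,\Dd\}$, and the two terms containing $c_1$ on the second line of \eqref{master} add up to the middle term of \eqref{coercive2}. By Lemma~\ref{lem:lip}(c),
\[
\sigma\int e\dd s\ge a_1\int e\dd s+\frac\sigma2\int\frac{(\zeta')^2}{\jb{\eta_*'}^3}\dd x-\Big(\frac{a_1}2+Cr\Big)\|\zeta'\|^2 .
\]
Combining these facts with \eqref{master} and \eqref{coercive2}, we obtain
\[
\Delta E-\tilde c\,\Delta P\ge\tfrac12\|u-\tilde c\nabla^\perp\Psi\|_\rho^2+a_1\Big(\int e\dd s+\|\zeta\|_{H^1}^2\Big)-Cr\Dd^2-C\Lambda .
\]
By \eqref{zetabounds}, we can fix $r$ so small that the two middle terms together are at least $2a_2\Dd^2$, for some $a_2>0$. Also $|c_1\Delta P|\le a_2\Dd^2+C(\Delta P)^2$. Finally, $\|\nabla\Psi\|_\rho\le C(1+\Dd)$, so Lemma~\ref{lem:test} gives
\[
\|u-u_*\|_\rho\le\|u-\tilde c\nabla^\perp\Psi\|_\rho+C|c_1|(1+\Dd)+C\Dd\le\|u-\tilde c\nabla^\perp\Psi\|_\rho+C\Dd .
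\]
This proves (a).

(b) Take a translate of $U$ that nearly attains $\dist(U)$. By \eqref{height}, $\delta\le r^3$ if $\delta_0$ is small. Lemma~\ref{lem:test} gives $\|u-c\nabla^\perp\Psi\|_\rho\le\|u-u_*\|_\rho+C\Dd$. The first estimate now follows from \eqref{master} with $c_1=0$. The second follows from \eqref{ell} and the identity
\[
P=2c\ell+\int\rho\,(u-c\nabla^\perp\Psi)\cdot\nabla^\perp\Psi+O(\Lambda).\qedhere
\]
\end{proof}

\subsection{Stability}

\begin{theorem}[Coercivity implies stability]\label{thm:stab}
Every coercive solitary wave is stable in the sense of \eqref{stable}.
\end{theorem}

\begin{proof}
Let $m:=\dist(U(0))+\Lambda(U(0))^{1/2}$ be small. Apply Theorem~\ref{thm:coercive}(b) at time $0$, then \eqref{conserved}, and then Theorem~\ref{thm:coercive}(a) at time $t$. We find that
\[
\delta_*(U(t))\le\delta_0\quad\Longrightarrow\quad\dist(U(t))\le Cm\quad\Longrightarrow\quad\delta_*(U(t))\le C'm<\delta_0/2 .
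\]
The function $t\mapsto\delta_*(U(t))$ is continuous, because $\Sf(t)$ is continuous in the Hausdorff distance. It starts below $\delta_0$ and takes no values in $[\delta_0/2,\delta_0]$. Hence it stays below $\delta_0$, and \eqref{stable} follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and \ref{thmC}]
Theorem~\ref{thm:small} holds along every sequence of parameters with $\varepsilon\to0$, and $\|\cdot\|_{H^1}\le\|\cdot\|_k\le\|\cdot\|_{H^3}$. Arguing by contradiction, we obtain $\varepsilon_0(M)$ such that (a) holds and all the waves in (b) are coercive. They are stable by Theorem~\ref{thm:stab}.
\end{proof}

By Remark~\ref{rem:gss}, Theorem~\ref{thm:stab} also applies to any solitary wave of finite amplitude for which the usual spectral and convexity conditions can be verified.

\appendix

\section{Conservation of momentum}\label{app}

Consider a classical solution of \eqref{euler} with $\omega\in L^1$, lying in Sobolev spaces of high enough order to justify the integrations by parts below. The conservation of $E$ is standard, and $\Lambda$ is constant because $\omega$ is transported by an area-preserving flow in each layer. Green's theorem turns \eqref{P} into
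\[
P=\sum_\pm\rho_\pm\Big(\int_{\Omega_\pm}\omega y\mp\int_\Sf y\,u_\pm\cdot\mathrm dX\Big).
\]
Since $\omega u_2=\frac12\partial_x(u_2^2-u_1^2)-\partial_y(u_1u_2)$ and $u_2=0$ on the wall,
\[
\frac{\mathrm d}{\mathrm dt}\int_{\Omega_-}\omega y=\int_{\Omega_-}\omega u_2=-\int_\Sf\Big(u_1u_2\dd x+\tfrac12(u_2^2-u_1^2)\dd y\Big).
\]
Following the lower fluid along $\Sf$, the material derivative of $u\cdot\mathrm dX$ is $\mathrm d(\frac12|u|^2-q_-/\rho_-)$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\int_\Sf y\,u_-\cdot\mathrm dX=\int_\Sf\Big(u_1u_2\dd x+\tfrac12(u_2^2-u_1^2)\dd y\Big)-\frac1{\rho_-}\int_\Sf y\dd q_- .
\]
The upper layer is treated in the same way. Adding the two contributions and using $\varkappa\dot y=-\ddot x$, we get
\[
\frac{\mathrm dP}{\mathrm dt}=-\int_\Sf y\dd(q_--q_+)=\int_\R(\tilde gy-\sigma\varkappa)\,\dot y\dd s=0 .
\]

\end{document}
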